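\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Near-Optimal Dimension-Free Concentration and Confidence Sequences for Bounded Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential estimation of a covariance matrix or a kernel operator calls for operator-norm confidence sets that hold at all sample sizes. Existing constructions rest on the matrix Bernstein inequality, which treats every direction as if it had the largest variance. Their widths can be too large by an arbitrary factor, even when the intrinsic dimension is used. We determine the worst case for every variance matrix. Up to a lower-order shift of the threshold, the tail of the largest eigenvalue of a sum of independent bounded matrices is at most the sum, over the eigenvalues of the variance, of the scalar Bennett bounds. Diagonal matrices show that the resulting quantile is optimal, including its leading constant. Consequences include near-optimal confidence sequences and a dimension-free noncommutative Khintchine inequality. Unlike the classical inequalities, this one fails for martingales, even up to constants.
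\end{abstract}

\section{Introduction}\label{sec:intro}
Many quantities that are estimated from a stream of data are matrices. Covariances, Hessians, kernel operators and quantum states are familiar examples. The error is usually measured in operator norm, because this norm controls all eigenvalues and all quadratic forms at once. An analyst who stops sampling once the error is small enough needs a guarantee that survives this choice.

\begin{definition}
Let $Y_1,Y_2,\ldots$ be independent Hermitian random matrices with mean $\mu$. A sequence of sets $\mathrm{CS}_n$, each computed from $Y_1,\ldots,Y_n$, is a $1-\delta$ \emph{confidence sequence} if $\P(\mu\in\mathrm{CS}_n\text{ for all }n\ge1)\ge1-\delta$.
\end{definition}

For real-valued data, \citet{kz} asked how narrow a confidence sequence can be made, given a bound on the observations and their variance. They built one from the inequality of \citet{bentkus}, whose tail bound is within a constant factor of the worst case under these two constraints.

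For matrices, the same question has had no answer even at the level of the order of the width. Let $S_n$ be a sum of independent centered $d\times d$ Hermitian matrices. Its variance $V=\E S_n^2$ is a matrix, with eigenvalues $v_1\ge\cdots\ge v_d$. The standard inequalities bound $\lmax(S_n)$ by about $\sqrt{2v_1\log d}$, or by $\sqrt{2v_1\log(\tr V/v_1)}$. This is right when the eigenvalues of $V$ are equal. When they are not, the best lower bound at hand comes from a diagonal matrix with independent entries, and it has the order
\[
\max_j\sqrt{v_j\log(j+1)}.
\]
The ratio of the two can be arbitrarily large. It was not known whether the gap reflects a real effect of noncommutativity or a weakness of the method.

We show that, for independent summands, the diagonal example is essentially the worst one. Suppose that no summand has an eigenvalue above $B$, and write $e^{-\psi(x;v)}$ for Bennett's tail bound for a real sum with variance $v$. Our main result is that, for $x^2\ge4(v_1+Bx)$,
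\begin{equation}\label{eq:intro}
\P\Big(\max_{t\le n}\lmax(S_t)\ge x+\frac{2v_1}{x}+2B\Big)~\le~\sum_{j=1}^d e^{-\psi(x;v_j)}.
\end{equation}
The right side is the union bound one would use if all summands were diagonal. No commutativity is assumed, and nothing is assumed about the dependence among the entries of a summand.

Our contributions are the following.
\begin{itemize}[leftmargin=*]\itemsep0em
\item We prove~\eqref{eq:intro} (Theorem~\ref{thm:main}) and a matching lower bound for every $V$ and $B$ (Theorem~\ref{thm:lower}). Together they locate the worst-case quantile $x$ within a relative error $O(m^{-1}\log m)$, where $m=x^2/(2v_1+2Bx)$. All constants are explicit and free of the dimension.
\item We stitch~\eqref{eq:intro} into a confidence sequence and show that it is optimal to the same precision (Theorem~\ref{thm:stitch}). We also give a version in which the spectrum of the variance is estimated (Theorem~\ref{thm:empirical}).
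\item We show that independence cannot be replaced by martingale dependence, at any constant cost (Theorem~\ref{thm:martingale}). Hence~\eqref{eq:intro} does not follow from the usual trace exponential bounds, which hold for martingales.
\item We deduce that every Gaussian matrix series has expected norm at most $\max_j\sqrt{2v_j\log(j+1)}+2\sqrt{v_1}$, and we obtain a corresponding bound for sample covariance matrices.
\end{itemize}

Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:main} states the results, Section~\ref{sec:applications} gives two applications, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\section{Related Work}\label{sec:related}
The real-valued problem has advanced considerably since \citet{kz}. Mixture and betting methods give tight confidence sequences \citep{howard,wsr}. At a fixed sample size, Gaffke's interval is now known to be valid and asymptotically efficient \citep{vt,ming}.

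Matrix concentration goes back to the noncommutative Khintchine inequality \citep{lp,buchholz} and to the trace exponential method of \citet{aw}, \citet{oliveira} and \citet{tropp11,tropp12}. \citet{minsker} replaced the dimension by the intrinsic dimension $\tr V/v_1$, and \citet{mtr} sharpened the constants. Empirical and time-uniform versions are due to \citet{howard}, \citet{wang}, \citet{chugg} and \citet{mtr2}. The variance-based tail bounds in this line of work have the form of a dimensional factor times one scalar tail bound with variance $v_1$. Section~\ref{sec:comparison} shows that they can miss the worst case by an unbounded factor in the width.

A second line of work uses the full covariance structure of the entries, and compares $S_n$ with a free or a Gaussian model \citep{bbvh,bvh,tropp26}. For specific models this can do better than any bound in terms of $V$. These comparisons have error terms that grow with $d$, and they do not identify the worst case for a given $V$.

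Expressions like $\max_j\sqrt{v_j\log(j+1)}$ are known to be the right ones in two special cases. For diagonal matrices with Bernoulli entries, they are the local Glivenko--Cantelli bounds of \citet{cohen} and \citet{blanchard}. For Gaussian matrices with independent entries, \citet{lvhy} give a finer two-sided estimate. We know of no earlier bound of this kind for general independent sums.

Our proof draws on three older ideas. \citet{buchholz} dominates matrix moments, term by term, by their scalar counterparts. Differentiating a norm with a time-dependent parameter is the method of \citet{gross} for hypercontractivity. Recovering a trace by integrating along a path of perturbations is standard in the theory of the spectral shift function \citep{birman}. The new steps are Lemma~\ref{lem:norm} and its use with a tilt that changes along the path.

\section{Spectral Confidence Sequences}\label{sec:main}
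We begin with a maximal inequality at a fixed sample size and compare it with the classical ones. We then make it uniform in time, first with known variance and then with estimated variance. Throughout, $\preceq$ is the semidefinite order and $\|\cdot\|$ is the operator norm. Functions of a Hermitian matrix, such as $(A-x)_+$ and $\one\{A>x\}$, are defined through its eigenvalues.

\paragraph{Assumptions.} Let $X_1,\ldots,X_n$ be independent $d\times d$ Hermitian random matrices with
\begin{equation}\label{eq:assumption}
\E X_i=0,\qquad X_i\preceq BI\ \text{ almost surely},\qquad \sum_{i=1}^n\E X_i^2\preceq V,
\end{equation}
where $B>0$. Let $v=(v_1\ge\cdots\ge v_d)$ be the eigenvalues of $V$, with $v_1>0$, and set $S_t=\sum_{i\le t}X_i$. Only a one-sided bound is needed for $\lmax$. Bounds on $\|S_t\|$ follow by also treating $-X_i$, and rectangular matrices are covered by Hermitian dilation.

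\subsection{A Spectral Bennett Inequality for a Fixed Sample Size}
For $x,u>0$, Bennett's exponent is
\[
\psi(x;u)=\frac{u}{B^2}\big[(1+y)\log(1+y)-y\big],\qquad y=\frac{Bx}{u},
\]
and we set $e^{-\psi(x;0)}=0$. It is the maximum over $\theta$ of $\theta x-ug(\theta)$, where $g(\theta)=(e^{\theta B}-1-\theta B)/B^2$. The maximizer is $\theta(u)=B^{-1}\log(1+Bx/u)$.

Each term on the right of~\eqref{eq:intro} needs its own tilt $\theta(v_j)$, whereas a trace exponential has only one. Our plan is to subtract from $S_n$ a deterministic penalty that suppresses the directions with variance above a level $u$, and then to move $u$. At each level we use the tilt $\theta(u)$, and we pay only for the directions in which the penalty is changing. For this we need to control the moment generating function in operator norm, and not merely in trace. The following lemma is proved in Appendix~\ref{app:lemma}.

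\begin{lem}\label{lem:norm}
Assume~\eqref{eq:assumption}. For $\theta>0$ and $u\ge0$, let $D=\frac{e^{\theta B}-1}{2B}(V-u)_+$. Then
\[
\E\exp\big(\theta(S_n-D)\big)~\preceq~e^{ug(\theta)}I.
\]
\end{lem}

Take $\theta=\theta(u)$. The penalty becomes $D_u=\frac x2(V/u-1)_+$, and since $\one\{a>x\}\le e^{\theta(a-x)}$,
\begin{equation}\label{eq:projection}
\E\,\one\{S_n-D_u>x\}~\preceq~e^{-\psi(x;u)}I.
\end{equation}
The penalty vanishes at $u=v_1$ and grows without bound as $u\downarrow0$. The spectral projection in~\eqref{eq:projection} is a subgradient of $A\mapsto\tr(A-x)_+$ at $S_n-D_u$. Integrating over $u$ therefore bounds a positive-part moment, the kind of quantity on which Bentkus' method is based.

To state the result, define
\begin{equation}\label{eq:quantile}
m(x)=\frac{x^2}{2(v_1+Bx)},\qquad
x(\delta;v,B)=\min\Big\{x>0:\ m(x)\ge2,\ \sum_{j=1}^de^{-\psi(x;v_j)}\le\delta\Big\},
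\end{equation}
and, with $x=x(\delta;v,B)$,
\[
q(\delta;v,B)~=~x\Big(1+\frac1{m(x)}\Big)~=~x+\frac{2v_1}{x}+2B.
\]

\begin{thm}\label{thm:main}
Assume~\eqref{eq:assumption}. For every $x>0$ with $m(x)\ge2$,
\begin{equation}\label{eq:stoploss}
\E\tr(S_n-x)_+~\le~\sum_{j=1}^d2\Big(\frac{v_j}{x}+B\Big)e^{-\psi(x;v_j)},
\end{equation}
and~\eqref{eq:intro} holds. In particular, for every $\delta\in(0,1]$,
\[
\P\Big(\max_{1\le t\le n}\lmax(S_t)\ge q(\delta;v,B)\Big)\le\delta.
\]
\end{thm}

\emph{Remark.} The proof is in Appendix~\ref{app:main}. The theorem extends to self-adjoint operators on a separable Hilbert space when $V$ is compact, with strict inequality inside the probability. One compresses to the span of the first $d$ vectors of an eigenbasis of $V$, which preserves~\eqref{eq:assumption}, and lets $d\to\infty$. The trace of $V$ may be infinite. For example, if $v_j=j^{-a}$ with $0<a\le1$, the series in~\eqref{eq:intro} converges for all $x>B/a$.

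\subsection{Comparison to Classical Bounds}\label{sec:comparison}
Under~\eqref{eq:assumption}, the matrix Bennett inequality of \citet{tropp12} bounds $\P(\lmax(S_n)\ge x)$ by $d\,e^{-\psi(x;v_1)}$. When $\|X_i\|\le B$, \citet{mtr} replace $d$ by $\frac{e}{e-1}\tr(V/v_1)$. By inequality~\eqref{eq:decay} in Appendix~\ref{app:main},
\[
\sum_je^{-\psi(x;v_j)}~\le~\tr\big[(V/v_1)^{m(x)}\big]\,e^{-\psi(x;v_1)}.
\]
Our right side is thus never larger than theirs. The price is the shift of the threshold by $x/m(x)$, so the older bounds remain slightly better when the spectrum is flat.

The gain is unbounded in general. Take $v_j=1/\log(j+1)$ and let $B\to0$. The series in~\eqref{eq:quantile} is then at most $\zeta(x^2/2)-1$, where $\zeta$ is the Riemann zeta function. Hence $x(0.05;v,B)\le\sqrt{10}$ and $q(0.05;v,B)\le4.1$ in every dimension. The two bounds above give quantiles of order $\sqrt{\log d}$. So does the bound $\inf_{\theta>0} e^{-\theta x}\tr e^{g(\theta)V}$ of \citet{tropp12}, although it uses the whole spectrum. Indeed, it is below $1$ only if some $\theta$ has both $\theta x>\log d$ and $\theta x>\theta^2v_1/2$, which forces $x^2>(v_1\log d)/2$.

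No comparable loss remains in Theorem~\ref{thm:main}. The next result is proved in Appendix~\ref{app:lower}.

\begin{thm}\label{thm:lower}
Fix any $V$, $B$ and $\delta\in(0,1/2]$. Put $x=x(\delta;v,B)$ and $m=m(x)$. There are $n$ and commuting matrices $X_1,\ldots,X_n$ satisfying~\eqref{eq:assumption}, with $\|X_i\|\le B$, such that
\[
\P\Big(\lmax(S_n)\ge x\Big(1-\frac{\log(40\sqrt m)}{m}\Big)\Big)>\delta.
\]
\end{thm}

The worst-case $1-\delta$ quantile over all sums satisfying~\eqref{eq:assumption} therefore lies between
\[
x\Big(1-\frac{\log(40\sqrt m)}{m}\Big)\qquad\text{and}\qquad x\Big(1+\frac1m\Big).
\]
The ratio tends to one as soon as $x$ is large compared with $\sqrt{v_1}$ and $B$. The convergence is uniform over dimensions, spectra and confidence levels.

The classical bounds have one advantage. They extend to martingales \citep{oliveira,tropp11}, as Bentkus' inequality does in the scalar case. \citet{kz} propose dependent data as a direction for further work. For matrices, dependence changes the answer; see Appendix~\ref{app:martingale} for the proof.

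\begin{thm}\label{thm:martingale}
For every integer $K\ge2$ there is a positive semidefinite matrix $V$ with $\max_jv_j\log(j+1)\le8$ and the following property. For every $B>0$, some Hermitian martingale difference sequence $X_1,\ldots,X_n$ satisfies $\|X_i\|\le B$ and $\sum_i\E[X_i^2\mid\mathcal F_{i-1}]\preceq V$ almost surely, and yet
\[
\E\lmax(S_n)\ge\sqrt{(\log K)/3}.
\]
\end{thm}

For independent summands with the same $V$ and small $B$, the proof of Proposition~\ref{prop:gaussian} below gives $\E\lmax(S_n)\le11$, whatever $K$ is.

\subsection{Computation of the Bound}
The series in~\eqref{eq:quantile} is continuous and decreasing in $x$. Bisection therefore finds $x(\delta;v,B)$, at a cost of $O(d)$ per step once the eigenvalues of $V$ are known. For a closed form, give the $j$th term the budget $\delta/(j(j+1))$ and use the standard inversion of Bennett's exponent. With $\ell_j=\log(j(j+1)/\delta)$ and an absolute constant $C$, this gives
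\begin{equation}\label{eq:closed}
q(\delta;v,B)~\le~CB+C\max_j\Big\{\sqrt{v_j\ell_j}+\frac{B\ell_j}{\log(e+B^2\ell_j/v_j)}\Big\}.
\end{equation}

\subsection{Adaptive Inequality with Known Variance}
We now stitch Theorem~\ref{thm:main} over geometric epochs, as \citet{kz} and \citet{howard} do with their inequalities. Let $X_1,X_2,\ldots$ be independent Hermitian random matrices with
\begin{equation}\label{eq:clock}
\E X_i=0,\qquad X_i\preceq BI,\qquad\sum_{i\le n}\E X_i^2\preceq a_n\Sigma\quad\text{for all }n.
\end{equation}
Here $(a_n)$ is a deterministic nondecreasing sequence, and $\Sigma\ne0$ is positive semidefinite with eigenvalues $\sigma=(\sigma_1\ge\cdots\ge\sigma_d)$. Choose $\eta>1$ and a positive function $h$ with $\sum_{k\ge0}1/h(k)=1$. Set
\[
k_n=\min\{k\ge0:a_n\le\eta^k\},\qquad x_k=x\Big(\frac{\delta}{h(k)};\eta^k\sigma,B\Big),\qquad m_k=\frac{x_k^2}{2(\eta^k\sigma_1+Bx_k)}.
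\]

\begin{thm}\label{thm:stitch}
Let $\delta\in(0,1/2]$. Under~\eqref{eq:clock},
\[
\P\Big(\exists\,n\ge1:\ \lmax(S_n)\ge x_{k_n}\Big(1+\frac1{m_{k_n}}\Big)\Big)\le\delta.
\]
Conversely, let $\kappa=(\sqrt\eta+1)/(\sqrt\eta-1)$. For every $\Sigma$ and $B$ there are a sequence $(a_n)$ and commuting matrices satisfying~\eqref{eq:clock} for which
\[
\P\Big(\exists\,n\ge1:\ \lmax(S_n)\ge x_{k_n}\Big(1-\frac{\log(40\kappa\sqrt{m_{k_n}})}{m_{k_n}}\Big)\Big)>\delta.
\]
\end{thm}

The proof is in Appendix~\ref{app:lower}. The second part says that the union bound over epochs costs only a constant inside the logarithm of Theorem~\ref{thm:lower}.

Suppose that $\|Y_i-\mu\|\le B$ and $\E(Y_i-\mu)^2\preceq\Sigma$, and let $\overline Y_n$ be the sample mean. Taking $a_n=n$ and $X_i=\pm(Y_i-\mu)$ gives the $1-\delta$ confidence sequence
\[
\mathrm{CS}_n=\Big\{\mu':\ \|\overline Y_n-\mu'\|\le\frac1n\,q\Big(\frac{\delta}{2h(k_n)};\eta^{k_n}\sigma,B\Big)\Big\}.
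\]

\subsection{Adaptive Confidence Sequence with Estimated Variance}
In practice $\sigma$ is unknown. Since $q$ involves only eigenvalues, it is enough to bound each of them from above, and the eigenvectors need not be estimated. Let $Y_1,Y_2,\ldots$ be i.i.d.\ with $0\preceq Y_i\preceq I$. For $n\ge2$ and $r=\lfloor n/2\rfloor$, let $\widehat\sigma_{1,r}\ge\cdots\ge\widehat\sigma_{d,r}$ be the eigenvalues of
\[
\widehat\Sigma_r=\frac1{2r}\sum_{i=1}^r(Y_{2i}-Y_{2i-1})^2.
\]
With $\ell_{j,r}=\log\big(j^2(j+1)\,r(r+1)/\delta_2\big)$, define $\overline\sigma_n=(\overline\sigma_{1,n},\ldots,\overline\sigma_{d,n})$ by
\[
\overline\sigma_{j,n}=\min_{i\le j}\Big(\sqrt{\widehat\sigma_{i,r}+\frac{\ell_{i,r}}{4r}}+\sqrt{\frac{\ell_{i,r}}{4r}}\Big)^2.
\]

\begin{thm}\label{thm:empirical}
Let $\delta_1,\delta_2\in(0,1)$ and $k_n=\lceil\log_\eta n\rceil$. With probability at least $1-\delta_1-\delta_2$, for all $n\ge2$,
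\[
\|\overline Y_n-\mu\|\le\frac1n\,q\Big(\frac{\delta_1}{2h(k_n)};\eta^{k_n}\overline\sigma_n,1\Big).
\]
\end{thm}

See Appendix~\ref{app:empirical} for the proof. By the law of large numbers, $\overline\sigma_n$ converges almost surely to the spectrum of $\E(Y_1-\mu)^2$. This version is not dimension-free, because $\ell_{j,r}$ puts a term of order $(\log d)/n$ into the width.

\section{Applications}\label{sec:applications}
Both results in this section are proved in Appendix~\ref{app:applications}.

\subsection{Gaussian Matrix Series}
Let $G=\sum_k\xi_kH_k$ be a finite sum, with fixed Hermitian $H_k$ and independent standard normal $\xi_k$. Every centered Gaussian Hermitian matrix has this form. The noncommutative Khintchine inequality gives $\E\|G\|\le\sqrt{2v_1\log(2d)}$. Theorem~\ref{thm:main} removes the dimension.

\begin{prop}\label{prop:gaussian}
If $v_1\ge v_2\ge\cdots$ are the eigenvalues of $\sum_kH_k^2$, then
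\[
\E\|G\|~\le~\max_j\sqrt{2v_j\log(j+1)}+2\sqrt{v_1}.
\]
\end{prop}

The matrix $\mathrm{diag}(\sqrt{v_j}\,\xi_j)$ has expected norm at least $\sqrt{v_j}\,\E\max_{i\le j}|\xi_i|$ for each $j$. The bound is thus attained up to an absolute factor for every spectrum, and the constant $2$ under the root cannot be lowered. In particular, on a Hilbert space, the Gaussian series whose variance is dominated by a compact operator $V$ have uniformly bounded expected norms if and only if $\sup_jv_j\log(j+1)<\infty$.

\subsection{Covariance Estimation}
Let $Z_1,\ldots,Z_n$ be i.i.d.\ vectors in the Euclidean unit ball of $\C^d$. Let $\Gamma=\E Z_1Z_1^*$ have eigenvalues $\gamma_1\ge\gamma_2\ge\cdots$, and put $\widehat\Gamma_n=n^{-1}\sum_iZ_iZ_i^*$.

\begin{prop}\label{prop:covariance}
For an absolute constant $C$,
\[
\E\|\widehat\Gamma_n-\Gamma\|~\le~C\max_j\sqrt{\frac{\gamma_j\log(j+1)}{n}}+C\,\frac{\log(n+1)}{n}.
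\]
\end{prop}

Intrinsic-dimension bounds have $\gamma_1\log(2\tr\Gamma/\gamma_1)$ in place of $\max_j\gamma_j\log(j+1)$. Suppose that $\Gamma$ has a bounded number of spikes above a bulk with $\gamma_j\le\gamma_1/\log d$. Then our leading term is of order $\sqrt{\gamma_1/n}$, with no logarithm, however large the bulk is.

\section{Conclusion}\label{sec:conclusion}
For sums of independent bounded matrices with a given variance, the worst-case quantile of the largest eigenvalue is, to leading order, that of a diagonal Poisson matrix. This yields confidence sequences that adapt to the whole spectrum of the variance.

Three questions remain. First, our bound is near-optimal in the width, but we do not prove that it is within a constant factor of the worst-case \emph{probability}, as Bentkus' scalar inequality is. The logarithm in Theorem~\ref{thm:lower} comes from the factor by which Bennett's bound exceeds the Poisson tail. We do not know whether exact Poisson tails can replace the terms of~\eqref{eq:intro}, with a shift of the same order. Second, Theorem~\ref{thm:martingale} shows that martingales have a different worst case, but does not identify it. Third, boundedness is used to control a single term in~\eqref{eq:range}, and another treatment of that term might cover unbounded summands.

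\appendix

\section{Proof of Lemma~\ref{lem:norm}}\label{app:lemma}
We may assume that each $X_i$ takes finitely many values. Indeed, replace $X_i$ by its conditional expectation given a finite sub-$\sigma$-field of $\sigma(X_i)$. This preserves~\eqref{eq:assumption}, because $(\E[X\mid\mathcal G])^2\preceq\E[X^2\mid\mathcal G]$. As the $\sigma$-fields increase, the conclusion passes to the limit by martingale convergence and the bound $0\preceq e^{\theta(S_n-D)}\preceq e^{\theta nB}I$.

So let $\Omega$ be a finite product space on which $X_i$ depends only on the $i$th coordinate. We work in the finite-dimensional Hilbert space $L^2(\Omega;\C^d)$, with norm $\|\cdot\|_2$. Random matrices act on it by multiplication. Let $E_i$ be expectation over the $i$th coordinate, and put $Q_i=1-E_i$. These are commuting orthogonal projections. The operator $\cN=\sum_iQ_i$ has its eigenvalues in $\{0,1,\ldots,n\}$, and its kernel consists of the constant vectors. Deterministic matrices commute with every $E_i$.

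\paragraph{Step 1: a quadratic form bound.} The operator $X_i$ commutes with $E_j$ for $j\ne i$, and $E_iX_iE_i=0$. For $\rho>0$ we have $\rho^{\cN}=\prod_j(E_j+\rho Q_j)$, and therefore
\begin{equation}\label{eq:conjugate}
\rho^{\cN}X_i\rho^{-\cN}=\rho\,Q_iX_iE_i+\rho^{-1}E_iX_iQ_i+Q_iX_iQ_i.
\end{equation}
For any vector $\varphi$ and any $\varepsilon>0$, the bound $X_i\preceq BI$ gives
\begin{equation}\label{eq:range}
\begin{aligned}
\mathrm{Re}\langle\varphi,\rho^{\cN}X_i\rho^{-\cN}\varphi\rangle
&=(\rho+\rho^{-1})\,\mathrm{Re}\langle Q_i\varphi,X_iE_i\varphi\rangle+\langle Q_i\varphi,X_iQ_i\varphi\rangle\\
&\le(B+\varepsilon)\|Q_i\varphi\|_2^2+\frac{(\rho+\rho^{-1})^2}{4\varepsilon}\|X_iE_i\varphi\|_2^2.
\end{aligned}
\end{equation}
Since $E_i\varphi$ is independent of $X_i$,
\[
\|X_iE_i\varphi\|_2^2=\langle E_i\varphi,(\E X_i^2)E_i\varphi\rangle\le\langle\varphi,(\E X_i^2)\varphi\rangle.
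\]
Summing over $i$,
\begin{equation}\label{eq:form}
\mathrm{Re}\langle\varphi,\rho^{\cN}S_n\rho^{-\cN}\varphi\rangle\le(B+\varepsilon)\langle\varphi,\cN\varphi\rangle+\frac{(\rho+\rho^{-1})^2}{4\varepsilon}\langle\varphi,V\varphi\rangle.
\end{equation}

\paragraph{Step 2: the choice of weights.} For $0<s<\theta$, set
\[
a(s)=\frac{e^{Bs}-1}{B},\qquad b(s)=a(\theta-s),\qquad\rho=\sqrt{b/a},\qquad\varepsilon=\frac{a+b}{2ab},\qquad\gamma=\frac{a+b}{2}.
\]
From $a'=1+Ba$ and $b'=-(1+Bb)$ we get
\begin{equation}\label{eq:weights}
\frac{\rho'}{\rho}=-(B+\varepsilon),\qquad\frac{(\rho+\rho^{-1})^2}{4\varepsilon}=\gamma,\qquad\int_0^\theta\gamma(s)\,ds=g(\theta).
\end{equation}
The function $\gamma$ is convex and equals $(e^{\theta B}-1)/(2B)$ at both endpoints. Hence $D\succeq\gamma(s)(V-u)_+$, and so
\begin{equation}\label{eq:penalty}
\gamma(s)V-D\preceq u\,\gamma(s)I.
\end{equation}

\paragraph{Step 3: a differential inequality.} Fix a unit vector $w\in\C^d$, viewed as a constant function, and let
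\[
\varphi(s)=\rho(s)^{\cN}e^{s(S_n-D)}w.
\]
Then $\varphi'=(\rho'/\rho)\cN\varphi+\rho^{\cN}S_n\rho^{-\cN}\varphi-D\varphi$. By~\eqref{eq:form} and~\eqref{eq:weights}, the terms in $\cN$ cancel. With~\eqref{eq:penalty} this leaves
\[
\frac12\frac{d}{ds}\|\varphi\|_2^2\le\langle\varphi,(\gamma V-D)\varphi\rangle\le u\gamma\|\varphi\|_2^2.
\]
Consequently $\|\varphi(s_2)\|_2\le e^{ug(\theta)}\|\varphi(s_1)\|_2$ for $0<s_1<s_2<\theta$.

It remains to identify the two limits. By~\eqref{eq:conjugate}, multiplication by $S_n-D$ changes the eigenvalue of $\cN$ by at most one. Thus, as $s\downarrow0$, the component of $e^{s(S_n-D)}w$ in the eigenspace $\{\cN=k\}$ is $O(s^k)$. Since $\rho(s)^k=O(s^{-k/2})$, we get $\varphi(s)\to w$. As $s\uparrow\theta$, we have $\rho(s)\to0$, so $\rho^{\cN}$ tends to the projection onto the constants. Hence $\varphi(s)\to\E[e^{\theta(S_n-D)}]w$. It follows that $\|\E e^{\theta(S_n-D)}\|\le e^{ug(\theta)}$.\qed

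\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Each $X_i$ vanishes almost surely on the kernel of $V$, so we may assume $v_d>0$. Recall that $D_u=\frac x2(V/u-1)_+$, and define
\[
F(u)=\E\tr(S_n-D_u-x)_+,\qquad0<u\le v_1.
\]
Then $F(v_1)=\E\tr(S_n-x)_+$. Also $F(u)=0$ for small $u$, because $S_n\preceq nBI$.

For a Hermitian matrix $A$, we have $\tr A_+=\max\{\tr PA:0\preceq P\preceq I\}$, and the maximum is attained at $P=\one\{A>0\}$. Let $u<u'$ and $P=\one\{S_n-D_{u'}>x\}$. This $P$ is optimal at $u'$ and admissible at $u$. Since $D_u-D_{u'}$ is deterministic and positive semidefinite, \eqref{eq:projection} gives
\[
F(u')-F(u)\le\tr\big[(\E P)(D_u-D_{u'})\big]\le e^{-\psi(x;u')}(\tr D_u-\tr D_{u'}).
\]
Sum this over a partition of $(0,v_1]$ and let the mesh tend to zero. As $\tr D_u=\frac x2\sum_j(v_j/u-1)_+$, we obtain
\begin{equation}\label{eq:integral}
\E\tr(S_n-x)_+\le\sum_{j=1}^d\frac{xv_j}{2}\int_0^{v_j}e^{-\psi(x;u)}\,\frac{du}{u^2}.
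\end{equation}

Put $\beta_j=x^2/(2v_j+2Bx)$, so that $\beta_j\ge m(x)\ge2$. For $u\le v_j$ and $y=Bx/u$,
\[
-u\,\frac{\partial\psi}{\partial u}(x;u)=\frac u{B^2}\big(y-\log(1+y)\big)\ge\frac u{B^2}\cdot\frac{y^2}{2(1+y)}=\frac{x^2}{2(u+Bx)}\ge\beta_j.
\]
Therefore
\begin{equation}\label{eq:decay}
e^{-\psi(x;u)}\le(u/v_j)^{\beta_j}\,e^{-\psi(x;v_j)},\qquad0<u\le v_j.
\end{equation}
The $j$th term of~\eqref{eq:integral} is thus at most
\[
\frac{x}{2(\beta_j-1)}e^{-\psi(x;v_j)}\le\frac{x}{\beta_j}e^{-\psi(x;v_j)}=2\Big(\frac{v_j}x+B\Big)e^{-\psi(x;v_j)}.
\]
This proves~\eqref{eq:stoploss}.

The map $A\mapsto\tr(A-x)_+$ is convex, so $\tr(S_t-x)_+$ is a nonnegative submartingale. It is at least $\Delta=2(v_1/x+B)$ whenever $\lmax(S_t)\ge x+\Delta$. Doob's inequality and~\eqref{eq:stoploss} now give~\eqref{eq:intro}.\qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:stitch}}\label{app:lower}
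For the first part of Theorem~\ref{thm:stitch}, fix $k$. The summands with $a_n\le\eta^k$ have total variance at most $\eta^k\Sigma$. By Theorem~\ref{thm:main}, and monotone convergence if there are infinitely many of them, the largest eigenvalue of one of their partial sums reaches $x_k(1+1/m_k)$ with probability at most $\delta/h(k)$. Now sum over $k$.

For the lower bounds, let $\Pi(u)=B\,N(u/B^2)-u/B$, where $N$ is a Poisson process of unit rate. Thus $\Pi(u)$ has mean zero and variance $u$.

\begin{lem}\label{lem:poisson}
Let $\kappa\ge1$ and $m=m(x)\ge2$. Suppose that $b=x(1-m^{-1}\log(40\kappa\sqrt m))$ is positive. Then $\P(\Pi(u)>b)\ge4\kappa\,e^{-\psi(x;u)}$ for all $0<u\le v_1$.
\end{lem}

\begin{proof}
Let $\overline\Phi$ be the standard normal tail. \citet{zs} prove that
\[
\P(\mathrm{Bin}(n,p)\ge k)\ge\overline\Phi\big(\sqrt{2n\,\mathrm{kl}(k/n,p)}\big)
\]
for integers $np<k<n$, where $\mathrm{kl}$ is the binary relative entropy. In the Poisson limit this reads $\P(\Pi(u)\ge y)\ge\overline\Phi(\sqrt{2\psi(y;u)})$ for each $y>0$ in the support of $\Pi(u)$. Choose such a $y$ in $(b,b+B]$.

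Put $\varepsilon=m^{-1}\log(22\kappa\sqrt m)$ and $L=\psi(x;u)$. Since $B\le x/(2m)$ and $\log(40/22)>1/2$, we have $y\le(1-\varepsilon)x$. The function $\psi(\cdot;u)$ is convex and increasing and vanishes at $0$, so $\psi(y;u)\le(1-\varepsilon)L$. Also $L\ge x^2/(2u+2Bx/3)\ge m\ge2$. The inequality $\overline\Phi(z)\ge e^{-z^2/2}/(\sqrt{2\pi}(1+z))$ now gives
\[
\P(\Pi(u)>b)\ge e^{-L}\,\frac{e^{\varepsilon L}}{5.4\sqrt L}\ge e^{-L}\,\frac{e^{\varepsilon m}}{5.4\sqrt m}\ge4\kappa\,e^{-L}.
\]
The middle step holds because $e^{\varepsilon L}/\sqrt L$ increases for $L\ge1/(2\varepsilon)$, and $m\ge1/(2\varepsilon)$.
\end{proof}

\paragraph{The converse in Theorem~\ref{thm:stitch}.} Let $b_k$ be the lowered boundary in epoch $k$. If some $b_k\le0$, take $X_i=0$ and $a_n=\eta^k$. Otherwise $m_k>2$ for every $k$, and then by continuity $\sum_je^{-\psi(x_k;\eta^k\sigma_j)}=\delta/h(k)$.

Let $\Pi_1,\ldots,\Pi_d$ be independent copies of $\Pi$. Define
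\[
A_{jk}=\{\Pi_j(\eta^k\sigma_j)>b_k\},\qquad p_{jk}=\P(A_{jk}),\qquad T=\sum_{j\le d}\sum_{k\le K}\one_{A_{jk}}.
\]
By Lemma~\ref{lem:poisson}, $\E T\ge3\kappa\delta$ for large $K$.

For $0<s<t$, functions of $N(s)$ and $N(t)$ have correlation at most $\sqrt{s/t}$. To see this, expand in the monic Charlier polynomials of $N(t)$. They form an orthogonal basis, the one of degree $i$ has squared norm $i!\,t^i$, and each is a martingale in $t$. Hence
\[
\mathrm{Var}(T)\le\sum_j\sum_{k,l}\eta^{-|k-l|/2}\sqrt{p_{jk}p_{jl}}\le\sum_j\sum_{k,l}\eta^{-|k-l|/2}p_{jk}\le\kappa\,\E T.
\]
By the Cauchy--Schwarz inequality and $\delta\le1/2$,
\begin{equation}\label{eq:second}
\P(T>0)\ge\frac{(\E T)^2}{\E T^2}\ge\frac{\E T}{\E T+\kappa}\ge\frac{3\delta}{3\delta+1}>\delta.
\end{equation}

Finally, we approximate the Poisson processes by admissible sums. Take a grid $0=a_0<a_1<\cdots$ that contains $1,\eta,\ldots,\eta^K$. In an eigenbasis of $\Sigma$, let $X_i$ be diagonal with independent entries. Its $j$th entry is the centered two-point variable with upper value $B$ and variance $(a_i-a_{i-1})\sigma_j$. Then~\eqref{eq:clock} holds, and $\|X_i\|\le B$ once the mesh is small. As the mesh tends to zero, the diagonal entries of $S_n$ at the times $a_n=\eta^k$ converge jointly in law to $\Pi_j(\eta^k\sigma_j)$. The event $\{T>0\}$ is given by an open set, so the strict inequality~\eqref{eq:second} persists for a fine enough grid.\qed

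\paragraph{Theorem~\ref{thm:lower}.} Repeat this argument with the single epoch $k=0$, taking $\Sigma=V$, $h(0)=1$ and $\kappa=1$. The events $A_{j0}$ are independent, so $\mathrm{Var}(T)\le\E T$ as required.\qed

\section{Proof of Theorem~\ref{thm:empirical}}\label{app:empirical}
Let $\Sigma=\E(Y_1-\mu)^2$, with eigenvalues $\sigma$. The case $\Sigma=0$ is trivial. The matrices $W_i=(Y_{2i}-Y_{2i-1})^2/2$ are independent, have mean $\Sigma$, and satisfy $0\preceq W_i\preceq I/2$.

We use the matrix Chernoff bound of \citet{tropp12}. For independent $j\times j$ matrices with $0\preceq W_i\preceq RI$ and $\lambda=\lambda_{\min}(\sum_i\E W_i)$, it states that
\[
\P\Big(\lambda_{\min}\Big(\sum_iW_i\Big)\le(1-\varepsilon)\lambda\Big)\le j\,e^{-\varepsilon^2\lambda/(2R)},\qquad0\le\varepsilon\le1.
\]
Apply it to the compressions of $W_1,\ldots,W_r$ to the span of the top $j$ eigenvectors of $\Sigma$. By the Courant--Fischer theorem, $\widehat\sigma_{j,r}\ge\sigma_j-\sqrt{\sigma_j\ell_{j,r}/r}$ except with probability at most $je^{-\ell_{j,r}}$. These probabilities sum over $j$ and $r$ to at most $\delta_2$. Solving the quadratic inequality, we find that $\sigma_j\le\overline\sigma_{j,n}$ for all $j$ and $n$ with probability at least $1-\delta_2$.

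Next, $q(\delta;v,B)$ is nondecreasing in $v$. Indeed, $x(\delta;v,B)$ is nondecreasing in $v$ and is at least $2\sqrt{v_1}$, and $x+2v_1/x$ increases in both $x$ and $v_1$ on this range. The result follows from Theorem~\ref{thm:stitch}, applied to $\pm(Y_i-\mu)$ with $B=1$ and level $\delta_1/2$.\qed

\section{Proofs of Propositions~\ref{prop:gaussian} and~\ref{prop:covariance}}\label{app:applications}
Both proofs use the inequality $\|A\|\le x+\tr(A-x)_++\tr(-A-x)_+$.

\paragraph{Proposition~\ref{prop:gaussian}.} Let $M=\max_j\sqrt{2v_j\log(j+1)}$, $z=M/\sqrt{v_1}$ and $x=M+\sqrt{v_1}$. Then $x>2\sqrt{v_1}$, since $2\log2>1$. Replace each $\xi_k$ by a normalized sum of $r$ independent signs. This leaves the variance unchanged, and $B\to0$ as $r\to\infty$. By~\eqref{eq:stoploss}, the central limit theorem and Fatou's lemma,
\[
\E\tr(\pm G-x)_+\le\frac{2v_1}{x}\sum_je^{-x^2/(2v_j)}\le\sqrt{v_1}\sum_je^{-x^2/(2v_j)}.
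\]
We have $x^2\ge M^2(1+2/z)$ and $M^2/(2v_j)\ge\max\{\log(j+1),z^2/2\}$. Hence
\[
\sum_je^{-x^2/(2v_j)}\le\sum_{j\ge1}\frac{e^{-(2/z)\max\{\log(j+1),\,z^2/2\}}}{j+1}\le\int_0^\infty e^{-(2/z)\max\{t,\,z^2/2\}}\,dt=\frac{z^2+z}{2}\,e^{-z}\le\frac12.
\]
So $\E\|G\|\le x+\sqrt{v_1}$, as claimed.\qed

\paragraph{Proposition~\ref{prop:covariance}.} The matrices $\pm(Z_iZ_i^*-\Gamma)$ satisfy~\eqref{eq:assumption} with $B=1$ and $V=n\Gamma$. Applying~\eqref{eq:stoploss} at $x=x(1;v,1)$ gives $n\,\E\|\widehat\Gamma_n-\Gamma\|\le2x$. Now use~\eqref{eq:closed} with $\delta=1$. For $j\le n^2$, the second term inside the maximum is at most $\ell_j\le C\log(n+1)$. For $j>n^2$, the bound $\tr\Gamma\le1$ gives $v_j\le n/j\le j^{-1/2}$, and that term is bounded by an absolute constant.\qed

\section{Proof of Theorem~\ref{thm:martingale}}\label{app:martingale}
The martingale runs in $K$ stages. Each stage creates a large singular value on a random subspace, and the next stage is aimed at that subspace. The effects then add up, which Theorem~\ref{thm:main} rules out for independent summands.

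\paragraph{One stage.} Let $1\le p\le N/2$. Let $U$ and $W$ have orthonormal bases $(e_A)$ indexed by the subsets of $\{1,\ldots,N\}$ of size $p-1$ and $p$, respectively. Then $\dim U\le\dim W\le(eN/p)^p$. Define $H_k:U\to W$ by $H_ke_A=e_{A\cup\{k\}}$ if $k\notin A$, and $H_ke_A=0$ otherwise. Counting gives
\begin{equation}\label{eq:gadget}
\sum_kH_k^*H_k=(N-p+1)I_U,\qquad\sum_kH_kH_k^*=pI_W.
\end{equation}
Given reals $\xi_k$ with signs $s_k\in\{\pm1\}$, let $u\in U$ and $w\in W$ be the unit vectors proportional to $\sum_A(\prod_{k\in A}s_k)e_A$. Then
\begin{equation}\label{eq:test}
\Big\langle w,\sum_k\xi_kH_ku\Big\rangle=\frac{\binom{N-1}{p-1}}{\sqrt{\binom N{p-1}\binom Np}}\sum_k|\xi_k|=\sqrt{p(N-p+1)}\;\frac1N\sum_k|\xi_k|.
\end{equation}

\paragraph{The martingale.} Put $T=2^KK!$. For $l=1,\ldots,K$, use the construction above with
\[
p_l=\frac{T}{2^ll},\qquad N_l=4^lp_l,\qquad c_l^2=\frac{2^l}{T(N_l-p_l+1)},
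\]
and denote its parts by $U_l$, $W_l$ and $H_{lk}$. Let $d_l=\prod_{i>l}\dim W_i$, so that $d_K=1$. Our matrices act on $\cL_0\oplus\cU_1\oplus\cdots\oplus\cU_K$, where $\cL_0=\C^{d_0}$ and $\cU_l=U_l\otimes\C^{d_l}$.

Suppose that the first $l-1$ stages have determined a subspace $\cL_{l-1}\subseteq\cL_0$ of dimension $d_{l-1}$. Choose a unitary map $J_l:W_l\otimes\C^{d_l}\to\cL_{l-1}$ that depends only on those stages. Set
\[
\Xi_l=c_l\sum_{k=1}^{N_l}\xi_{lk}\,J_l(H_{lk}\otimes I):\ \cU_l\to\cL_0,
\]
where each $\xi_{lk}$ is $r^{-1/2}$ times a sum of $r$ new independent signs. With $u_l,w_l$ as in~\eqref{eq:test}, put $\cL_l=J_l(w_l\otimes\C^{d_l})$. Revealing the signs one at a time makes $S_n=\sum_l(\Xi_l+\Xi_l^*)$ the final value of a martingale. Its increments have norm at most $r^{-1/2}\max_lc_l$, which is below $B$ for large $r$.

\paragraph{The variance.} By~\eqref{eq:gadget}, the sum of the conditional variances is block diagonal. It equals $(2^l/T)I$ on $\cU_l$. On $\cL_0$, its norm is at most
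\[
\sum_lc_l^2p_l\le\sum_l\frac{2^l}{T(4^l-1)}\le\frac2T.
\]
So we may take $V$ equal to $(2/T)I$ on $\cL_0$ and to $(2^l/T)I$ on $\cU_l$. This matrix does not depend on $r$.

Since $\dim\cU_l\le d_{l-1}$ and $d_l\le d_{l-1}/4$, at most $3d_{l-1}$ eigenvalues of $V$ are as large as $2^l/T$. Moreover,
\[
\log d_{l-1}\le\sum_{i\ge l}p_i\log(e4^i)\le\sum_{i\ge l}3T2^{-i}\le6T2^{-l}.
\]
If $v_j=2^l/T$, then $j+1\le4d_{l-1}$, and so $v_j\log(j+1)\le6+\log4\le8$.

\paragraph{The largest eigenvalue.} Let $z$ be a unit vector in $\cL_K$. For each $l$ it lies in $\cL_l$, so $z=J_l(w_l\otimes y_l)$ for a unit vector $y_l$. By~\eqref{eq:test},
\[
\|\Xi_l^*z\|\ge\langle z,\Xi_l(u_l\otimes y_l)\rangle=\frac1{\sqrt l}\cdot\frac1{N_l}\sum_k|\xi_{lk}|=:\tau_l.
\]
The spectrum of $S_n$ is symmetric about zero, because $S_n$ maps $\cL_0$ and its orthogonal complement into each other. Hence $\lmax(S_n)\ge\|S_nz\|\ge(\sum_l\tau_l^2)^{1/2}$. Since $\E\xi_{lk}^2=1$ and $\E\xi_{lk}^4\le3$, H\"older's inequality gives $\E|\xi_{lk}|\ge3^{-1/2}$. By Jensen's inequality,
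\[
\E\lmax(S_n)\ge\Big(\sum_{l=1}^K(\E\tau_l)^2\Big)^{1/2}\ge\Big(\sum_{l=1}^K\frac1{3l}\Big)^{1/2}\ge\sqrt{(\log K)/3}.
\]
This completes the proof.\qed

\end{document}
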